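\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Maximal sections]{Maximal sections and the Busemann--Petty\\ problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K,L\subset\R^n$ be convex bodies such that $L=-L$ and
\begin{align*}
\max_{t\in\R}\vol_{n-1}\big(K\cap\{t\xi+\xi^\perp\}\big)\le \vol_{n-1}\big(L\cap\xi^\perp\big)\quad\forall\ \xi\in S^{n-1}.
\end{align*}
If $K=-K$ and $n\le4$, the solution of the Busemann--Petty problem gives $\vol_n(K)\le\vol_n(L)$. We show that dimensions three and four behave in opposite ways when $K$ is not symmetric. For $n\ge 4$, the volume inequality fails for some $K$ arbitrarily close to any given smooth, positively curved $L$. In particular, the ball does not minimize the largest section among convex bodies of given volume in $\R^4$. For $n=3$, the inequality holds for every convex body $K$ whose asymmetry is below an absolute constant, with a deficit that is quadratic in the asymmetry.
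\end{abstract}

\maketitle

\section{Introduction}

By a convex body we mean a compact convex set $K\subset\R^n$ with interior points; it is origin-symmetric when $K=-K$. Most results that compare the sizes of two bodies through their sections require this symmetry; see \cite{Ga2}. The best known example is the problem of Busemann and Petty \cite{BP}: if $K$ and $L$ are origin-symmetric convex bodies with
\begin{align}\label{BP}
\vol_{n-1}\big(K\cap\xi^\perp\big)\le\vol_{n-1}\big(L\cap\xi^\perp\big)\quad\mbox{for all}\quad\xi\in S^{n-1},
\end{align}
must $\vol_n(K)\le\vol_n(L)$? The answer is affirmative exactly when $n\le4$. Building on work of Lutwak \cite{Lu}, Gardner \cite{Ga1} settled $n=3$ and Zhang \cite{Zh} settled $n=4$. A unified solution is given in \cite{GKS}. Lin, Liu, and Xiong \cite{LLX} recently extended the affirmative answer to two- and three-dimensional sections in every $\R^n$.

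By Brunn's Theorem, the sections in (\ref{BP}) are the largest ones in their directions. Makai, Martini, and \'Odor \cite{MMO} showed that this property characterizes origin-symmetry. Stephen and Yaskin \cite{SY} made their theorem quantitative, and Stephen \cite{St} proved its analogue for the perimeters of sections of polytopes. A non-symmetric body has no distinguished point, and comparing sections through a fixed point fails in every dimension (see e.g.\ \cite{Zv}). The natural data are instead the volumes of the maximal sections. They form Klee's inner section function, which is the radial function of the cross-section body; see \cite[Chapter 8]{Ga2} and \cite{GG} for these notions and related problems.

These data do not detect symmetry. Gardner, Ryabogin, Yaskin, and Zvavitch \cite{GRYZ} found a symmetric and a non-symmetric body with the same inner section function. Nazarov, Ryabogin, and Zvavitch \cite{NRZ} showed that the symmetric one can be a ball. We ask whether the data still control the volume. That is, if $K$ is an arbitrary convex body, $L$ is an origin-symmetric convex body, and
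\begin{align}\label{Max}
\max_{t\in\R}\vol_{n-1}\big(K\cap\{t\xi+\xi^\perp\}\big)\le\vol_{n-1}\big(L\cap\xi^\perp\big)\quad\mbox{for all}\quad\xi\in S^{n-1},
\end{align}
must $\vol_n(K)\le\vol_n(L)$?

For $n=2$, (\ref{Max}) says that $K-K\subset2L$, and the answer is affirmative by the Brunn--Minkowski inequality. For $n\ge5$ it is negative already for symmetric $K$. We know of no earlier answer for $n=3$ or $n=4$. When $L$ is a ball, the question concerns the sharp constant in the slicing problem, for which the ball is extremal among origin-symmetric bodies in these two dimensions \cite{Ga1,Zh}.

Our first theorem settles dimension four. Here and below, smooth means $C^\infty$.

\begin{thm}\label{Main4}
Let $L\subset\R^n$ $(n\ge4)$ be a smooth origin-symmetric convex body with positive curvature. There are smooth convex bodies $K$, arbitrarily close to $L$ in the $C^\infty$ topology, which satisfy (\ref{Max}) with strict inequality and have $\vol_n(K)>\vol_n(L)$.
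\end{thm}

In particular, some convex body in $\R^4$ has greater volume than the unit ball, although each of its hyperplane sections is smaller than a central section of the ball.

Dimension three is different. We measure asymmetry by the affine invariant
\begin{align*}
\alpha(K):=\min_{x\in\R^n}\frac{\vol_n\big(K\triangle(x-K)\big)}{\vol_n(K)},
\end{align*}
which vanishes exactly when $K$ has a centre of symmetry.

\begin{thm}\label{Main3}
There are absolute constants $\delta,c>0$ with the following property. If $K\subset\R^3$ is a convex body with $\alpha(K)<\delta$, and $L\subset\R^3$ is a star body such that (\ref{Max}) holds, then
\begin{align*}
\vol_3(L)\ge\big(1+c\,\alpha(K)^2\big)\vol_3(K).
\end{align*}
\end{thm}

Thus Gardner's theorem extends to a uniform neighbourhood of the whole class of symmetric bodies, and in that neighbourhood equality of the volumes forces $K$ to be symmetric. No regularity is assumed, and $L$ need not be close to $K$. Together, the theorems solve the local problem in all dimensions: a smooth, positively curved, origin-symmetric $L$ locally maximizes volume among the convex bodies satisfying (\ref{Max}) if and only if $n\le3$. Our constant $\delta$ is not explicit. Except for bodies of revolution, we do not decide the question in $\R^3$ for bodies of large asymmetry.

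Section 2 collects notation and formulas for parallel sections. Theorems \ref{Main4} and \ref{Main3} are proved in Sections 3 and 4. In Section 5 we show that the answer is affirmative for all bodies of revolution in $\R^3$ and $\R^4$. The four-dimensional counterexamples therefore cannot come from the rotationally symmetric constructions of \cite{GRYZ,NRZ}.

\section{Notation \& Auxiliary Lemmas}

Let $n\ge3$. The Euclidean unit ball is $B$, and $\kappa_n$ is its volume. Integrals and $L^q$ norms on spheres refer to the invariant probability measure unless another measure is shown. If the origin is interior to $K$, then $\|\cdot\|_K$ is the Minkowski functional and $\rho_K=1/\|\cdot\|_K$ is the radial function, so that $\vol_n(K)=\kappa_n\int\rho_K^n$. A star body is a compact star-shaped set with a positive continuous radial function. We put
\begin{align*}
A_K(\xi,t):=\kappa_{n-1}^{-1}\vol_{n-1}\big(K\cap\{t\xi+\xi^\perp\}\big),\qquad m_K(\xi):=\max_{t}A_K(\xi,t).
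\end{align*}
Primes on $A_K$ denote derivatives in $t$.

We write $\nabla$ and $\Delta$ for the spherical gradient and Laplacian, and $\partial_v$ for a directional derivative in $\R^n$. Define
\begin{align*}
Rf(\xi):=\int_{S^{n-1}\cap\xi^\perp}f(\theta)\,d\theta,\qquad
Df(\xi):=\int_{S^{n-1}\cap\xi^\perp}\ip{\nabla f(\theta)}{\xi}\,d\theta .
\end{align*}
Let $P_\ell$ be the Legendre polynomial of dimension $n$ and degree $\ell$; see \cite{Gr}. On spherical harmonics of degree $\ell$, the operators $R$ and $D$ act as multiplication by $P_\ell(0)$ and $P_\ell'(0)$. Both are therefore symmetric, $R$ annihilates odd functions, and $D$ annihilates even functions. The spherical Radon transform $R$ is a bijection of the smooth even functions \cite{He}. For odd $\ell$,
\begin{align}\label{multiplier}
P_\ell'(0)=(-1)^{(\ell-1)/2}\prod_{k=1}^{(\ell-1)/2}\frac{2k+1}{2k+n-3}.
\end{align}
The absolute value of (\ref{multiplier}) is comparable to $\sqrt\ell$ if $n=3$, equals $1$ if $n=4$, and tends to zero if $n\ge5$.

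The next lemma is a spherical form of the formulas in \cite{GKS}.

\begin{lem}\label{derivatives}
Let $K$ be a smooth convex body with the origin in its interior, and let $s$ be the even part of $\rho=\rho_K$. At $t=0$ we have
\begin{align*}
A_K=R\rho^{n-1},\qquad A_K'=\tfrac{n-1}{n-2}\,D\rho^{n-2}.
\end{align*}
If $n=3$, then $A_K''=-2(1-\Delta R\log\rho)$. If $n=4$, then $A_K''=-3R^{-1}s$ and $A_K'''=3\Delta D\log\rho$.
\end{lem}

\begin{proof}
Set $g_\ell(z):=P_\ell(z)(1-z^2)^{(n-3)/2}$. For a spherical harmonic $Y$ of degree $\ell$ and small $|t|$, polar coordinates and the Funk--Hecke Theorem give
\begin{align*}
\int Y(\xi)\,(A_K-A_B)(\xi,t)\,d\xi=(n-1)\int Y(\theta)\int_1^{\rho(\theta)}r^{n-2}g_\ell(t/r)\,dr\,d\theta .
\end{align*}
Differentiate at $t=0$, recalling that $A_B=(1-t^2)^{(n-1)/2}$. For $n=3$, Legendre's equation gives $g_\ell''(0)=-\ell(\ell+1)P_\ell(0)$. For $n=4$ we have $g_\ell(\cos\vartheta)=\sin((\ell+1)\vartheta)/(\ell+1)$. Hence $P_\ell(0)=(-1)^{\ell/2}/(\ell+1)$ and $g_\ell''(0)=-1/P_\ell(0)$ for even $\ell$, while $g_\ell'''(0)=-\ell(\ell+2)P_\ell'(0)$ for odd $\ell$.
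\end{proof}

\begin{lem}\label{strict}
If $L$ is a smooth origin-symmetric convex body with positive curvature, then $A_L''(\xi,0)<0$ for every $\xi$.
\end{lem}

\begin{proof}
For small $\eta>0$, the body $\{x:\|x\|_L^2-\eta\ip{x}{\xi}^2\le1\}$ is convex and origin-symmetric. Its parallel section function in the direction $\xi$ is
\begin{align*}
(1+\eta t^2)^{(n-1)/2}A_L\big(\xi,t/\sqrt{1+\eta t^2}\big).
\end{align*}
Brunn's Theorem gives $A_L''(\xi,0)+(n-1)\eta A_L(\xi,0)\le0$.
\end{proof}

\section{Proof of Theorem \ref{Main4}}

We perturb $L$ by an odd function and add even terms that restore the maximal sections. For $n\ge5$ the volume can then increase at second order. For $n=4$ the second variation vanishes identically, and the fourth one decides.

Put $F:=\rho_L$, $\mu:=R^{-1}F$, and $a:=-A_L''(\cdot,0)>0$. Given a smooth odd function $u$ and smooth even functions $v_2,v_4$, define $K_\eps$ by
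\begin{align*}
\rho_{K_\eps}=s_\eps+\eps u,\qquad s_\eps:=F+\eps^2v_2+\eps^4v_4 .
\end{align*}
For small $|\eps|$ this is a smooth convex body. By Lemma \ref{strict} and the Implicit Function Theorem, $A_{K_\eps}(\xi,\cdot)$ has a local maximum at a point $t_\eps(\xi)$ depending smoothly on $(\xi,\eps)$, with $t_0=0$. The maximum is global by Brunn's Theorem, so $m_{K_\eps}(\xi)$ is smooth in $(\xi,\eps)$. Since $K_{-\eps}=-K_\eps$, the function $t_\eps$ is odd in $\eps$ and $m_{K_\eps}$ is even in $\eps$.

Adding $\eps^kv$ to the radial function changes $m_{K_\eps}$ by $(n-1)\eps^kR(F^{n-2}v)+O(\eps^{k+1})$. We can therefore choose first $v_2$ and then $v_4$ so that
\begin{align}\label{matched}
m_{K_\eps}=RF^{n-1}+O(\eps^6)
\end{align}
uniformly on the sphere. By Lemma \ref{derivatives}, the equation for $v_2$ is
\begin{align}\label{v2}
R\Big(F^{n-2}v_2+\frac{n-2}{2}F^{n-3}u^2\Big)+\frac{n-1}{2a}\big(D(F^{n-3}u)\big)^2=0 .
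\end{align}
It suffices to find $u$ and $c>0$ such that $\vol_n(K_\eps)\ge\vol_n(L)+c\eps^4$ for small $\eps$. Indeed, $K=(1-\eps^5)K_\eps$ then has the required properties for small $\eps>0$.

\subsection{First Part: $n\ge5$}

Integrating (\ref{v2}) against $\mu$ gives a formula for $\int F^{n-1}v_2$. Substituting it in the expansion of the volume, we obtain
\begin{align*}
\int\rho_{K_\eps}^n-\int F^n=\frac{n\eps^2}{2}\left(\int F^{n-2}u^2-(n-1)\int\frac{\mu}{a}\big(D(F^{n-3}u)\big)^2\right)+O(\eps^4).
\end{align*}
Take $u=F^{3-n}Y$, where $Y$ is a spherical harmonic of odd degree $\ell$ with $\|Y\|_2=1$. As $\ell\to\infty$, the first integral in parentheses stays bounded away from zero, and the second tends to zero by (\ref{multiplier}). A large $\ell$ gives the required $u$.

\subsection{Second Part: the fourth variation in $\R^4$}

Let $n=4$. Then $\mu=a/3>0$, and $D$ is an isometric involution on odd functions. We may therefore prescribe an arbitrary smooth odd function $\tau$ and put
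\begin{align*}
u:=\frac{D(\mu\tau)}{F},\qquad W:=R^{-1}(\mu\tau^2),\qquad \omega:=A_L''''(\cdot,0).
\end{align*}

\begin{lem}\label{fourth}
We have $\int\rho_{K_\eps}^4=\int F^4-\eps^4\cQ(\tau)+O(\eps^6)$, where
\begin{align}\label{quartic}
\cQ(\tau):=\int\left(u^4+\frac{2u^2W}{F}+\frac{\omega\mu\tau^4}{18}+\frac{W^2}{2F^2}+\frac23\,\mu\tau^3\,\Delta D\Big(\frac uF\Big)\right).
\end{align}
\end{lem}

\begin{proof}
Let $\mu_\eps:=R^{-1}s_\eps$ and $\tau_\eps:=D(s_\eps u)/\mu_\eps=\tau+O(\eps^2)$. By Lemma \ref{derivatives} and parity in $\eps$, the first five derivatives of $A_{K_\eps}$ at $t=0$ are
\begin{align*}
3\eps\mu_\eps\tau_\eps,\qquad -3\mu_\eps,\qquad 3\eps\Delta D(u/F)+O(\eps^3),\qquad \omega+O(\eps^2),\qquad O(\eps).
\end{align*}
Hence $t_\eps=\eps\tau_\eps+O(\eps^3)$, and
\begin{align*}
m_{K_\eps}=R\big(s_\eps^3+3\eps^2s_\eps u^2\big)+\tfrac32\eps^2\mu_\eps\tau_\eps^2+\eps^4Z+O(\eps^6),
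\end{align*}
where $Z:=\frac12\tau^3\Delta D(u/F)+\frac1{24}\omega\tau^4$. Integrate against $\mu_\eps$. Since $D$ is an isometry, $\int\mu_\eps^2\tau_\eps^2=\int s_\eps^2u^2$. With (\ref{matched}) this gives
\begin{align*}
\int s_\eps F^3=\int s_\eps^4+\frac92\eps^2\int s_\eps^2u^2+\eps^4\int\mu Z+O(\eps^6).
\end{align*}
Consequently,
\begin{align*}
\int\rho_{K_\eps}^4&=\int\big(s_\eps^4+6\eps^2s_\eps^2u^2+\eps^4u^4\big)\\
&=\int\big(\tfrac43s_\eps F^3-\tfrac13s_\eps^4\big)+\eps^4\int\big(u^4-\tfrac43\mu Z\big)+O(\eps^6)\\
&=\int F^4+\eps^4\int\big(u^4-\tfrac43\mu Z-2F^2v_2^2\big)+O(\eps^6).
\end{align*}
Finally, (\ref{v2}) says that $Fv_2=-u^2-W/(2F)$.
\end{proof}

It remains to find $\tau$ with $\cQ(\tau)<0$.

\subsection{Third Part: ellipsoids}

Condition (\ref{Max}) is preserved when one linear map is applied to both bodies, so we may take $L=B$. Then $F=\mu=1$ and $\omega=9$. On even functions $R^{-2}=1-\Delta$, which gives $\int W^2=\int\tau^4+4\int\tau^2|\nabla\tau|^2$. Also $\int\tau^3\Delta\tau=-3\int\tau^2|\nabla\tau|^2$. The gradient terms in (\ref{quartic}) cancel, leaving
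\begin{align*}
\cQ(\tau)=\int\big(u^4+\tau^4+2u^2R^{-1}(\tau^2)\big).
\end{align*}

Identify $\R^4$ with $\mathbb{C}^2$ and take $\tau=\operatorname{Re}z_1^3$. This harmonic has degree $3$, so $u=-\tau$. The function $h:=2|z_1|^2-1$ is uniformly distributed on $[-1,1]$. Let $Y_j$ be the classical Legendre polynomial of degree $j$, evaluated at $h$. Then $Y_j$ is a spherical harmonic of degree $2j$ on $S^3$, and $\|Y_j\|_2^2=1/(2j+1)$. We have the orthogonal decomposition
\begin{align*}
2\tau^2=|z_1|^6+\operatorname{Re}z_1^6=\tfrac14Y_0+\tfrac9{20}Y_1+\tfrac14Y_2+\tfrac1{20}Y_3+\operatorname{Re}z_1^6 .
\end{align*}
Moreover $\int|z_1|^{12}=\frac17$ and $\int(\operatorname{Re}z_1^6)^2=\frac1{14}$. In degree $2j$, the operator $R^{-1}$ is multiplication by $(-1)^j(2j+1)$. Therefore
\begin{align*}
\int\tau^4=\frac3{56},\qquad
\int\tau^2R^{-1}(\tau^2)=\frac14\Big(\frac1{16}-\frac{81}{400}+\frac1{16}-\frac1{400}-\frac12\Big)=-\frac{29}{200}.
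\end{align*}
We conclude that $\cQ(\tau)=\frac3{28}-\frac{29}{100}=-\frac{32}{175}<0$.

\subsection{Fourth Part: all other bodies}

Suppose $L\subset\R^4$ is not an ellipsoid. By the Jordan--von Neumann Theorem, the function
\begin{align*}
J(y,z):=\|y+z\|_L^2+\|y-z\|_L^2-2\|y\|_L^2-2\|z\|_L^2
\end{align*}
is not identically zero. Since $J(y+z,y-z)=-2J(y,z)$, we can fix $y,z$ with $J(y,z)<0$. These vectors are linearly independent. Choose a unit vector $\xi_0$ orthogonal to both.

For small $r>0$, let $0\le\chi\le1$ be a smooth even function which is supported in the caps of radius $r$ about $\pm\xi_0$ and equals $1$ on the caps of radius $r/2$. On its support, the projections $y_\xi,z_\xi$ of $y,z$ to $\xi^\perp$ are linearly independent and satisfy $J(y_\xi,z_\xi)\le\frac12J(y,z)$. For large $\lambda$, set
\begin{align*}
\tau:=\chi\,(\sin\varphi+\sin\psi),\qquad \varphi:=\lambda\ip{y}{\xi},\qquad\psi:=\lambda\ip{z}{\xi}.
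\end{align*}

We first bound the first three terms of (\ref{quartic}), with constants independent of $r$ once $\lambda\ge\lambda_0(r)$. We have $\|u\|_2\le Cr^{3/2}$, and $R^{-2}=1-\Delta$ gives $\|W\|_2\le C\lambda r^{3/2}$. Every great $2$-sphere meets the support of $\chi$ in a set of measure at most $Cr^2$, so the definition of $D$ gives $\|u\|_\infty\le C\lambda r^2$. Hence $\|u^2\|_2\le C\lambda r^{7/2}$, and these three terms contribute at most $C\lambda^2r^5+C$.

For the last two terms, let $\Lambda:=\sqrt{1-\Delta}$ and $V:=e^{i\pi\Lambda/2}$. Since $\Lambda=\ell+1$ in degree $\ell$, we have $D=-V=-V^{-1}$ on odd functions and $R^{-1}=-iV\Lambda$ on even functions. Put $T:=V^{-1}F^{-2}V$, where $F^{-2}$ acts by multiplication. The two terms become
\begin{align}\label{main terms}
\frac12\int\mu\tau^2\,\Lambda T\Lambda(\mu\tau^2)-\frac23\int\mu\tau^3\,(-\Delta T)(\mu\tau).
\end{align}
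We use two standard facts from \cite[Chapter VIII]{Ta}.
\begin{itemize}
\item By Egorov's Theorem, $T$ is a classical pseudodifferential operator of order zero. Its principal symbol at $(\xi,\eta)$, $\eta\in\xi^\perp$, is the value of $F^{-2}$ after geodesic flow for time $\pm\pi/2$, namely $F^{-2}(\eta/|\eta|)$. Thus $\Lambda T\Lambda$ and $-\Delta T$ both have principal symbol $\|\eta\|_L^2$.
\item An operator with this principal symbol maps $fe^{i\lambda g}$ to $\lambda^2\|\nabla g\|_L^2fe^{i\lambda g}+O(\lambda)$, provided that $f,g$ are smooth, $g$ is real, and $\nabla g\ne0$ on the support of $f$.
\end{itemize}
Now
\begin{align*}
\tau^2=\chi^2\big(1-\tfrac12\cos2\varphi-\tfrac12\cos2\psi+\cos(\varphi-\psi)-\cos(\varphi+\psi)\big).
\end{align*}
In the corresponding expansion of $\tau^3$, the coefficients of $\sin\varphi$ and $\sin\psi$ equal $\frac94\chi^3$. No non-zero integer combination of $\varphi$ and $\psi$ has a critical point on the support of $\chi$, so products of different frequencies contribute $o(\lambda^2)$. After division by $\lambda^2$, the two integrals in (\ref{main terms}) therefore tend to
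\begin{gather*}
\frac12\int\mu^2\chi^4\big(\|y_\xi\|_L^2+\|z_\xi\|_L^2+\|y_\xi+z_\xi\|_L^2+\|y_\xi-z_\xi\|_L^2\big)\\
\mbox{and}\qquad\frac98\int\mu^2\chi^4\big(\|y_\xi\|_L^2+\|z_\xi\|_L^2\big).
\end{gather*}
It follows that
\begin{align*}
\limsup_{\lambda\to\infty}\frac{\cQ(\tau)}{\lambda^2}\le\frac14\int\mu^2\chi^4J(y_\xi,z_\xi)\,d\xi+Cr^5\le-cr^3+Cr^5 .
\end{align*}
This is negative for small $r$, which completes the proof of Theorem \ref{Main4}.

\section{Proof of Theorem \ref{Main3}}

We argue by contradiction, using a sequence of bodies whose asymmetry tends to zero. The first part reduces the theorem to a lower bound for the amount by which maximal sections exceed central ones. The second proves the limiting form of this bound at an arbitrary symmetric body. The third shows that the normalized odd parts of the radial functions are compact in $L^2$, and the fourth passes to the limit.

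In this section $n=3$, and $C$ denotes absolute constants. Let $H^\gamma$ be the Sobolev space on $S^2$ with $\|f\|_{H^\gamma}^2=\sum_\ell(1+\ell)^{2\gamma}\|f_\ell\|_2^2$, where $f_\ell$ are the harmonic components of $f$. We need the classical formulas
\begin{align}\label{Legendre}
\int_0^1P_\ell(t)\log\frac1t\,dt=\frac1{\ell(\ell+1)P_\ell(0)},\qquad
\int_0^1\frac{P_\ell(t)}{t}\,dt=\frac1{P_\ell'(0)},
\end{align}
valid for even $\ell\ge2$ and for odd $\ell$, respectively. For even $\ell$, $|P_\ell(0)|$ is comparable to $(1+\ell)^{-1/2}$. Given a measure or function $\beta$ on $S^2$, put
\begin{align*}
\cL\beta(\xi):=\int\log\frac1{|\ip{x}{\xi}|}\,d\beta(x).
\end{align*}
Then $\cL1=1$, and $\cL$ annihilates odd functions. By (\ref{Legendre}) and the Funk--Hecke Theorem,
\begin{align}\label{inversion}
R^{-1}f=\int f-\cL\Delta f\qquad\mbox{for even }f .
\end{align}

\subsection{First Part: reduction}

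Let $\cK$ be the class of smooth convex bodies with $B\subset K\subset2B$. For $K\in\cK$, write $\rho=\rho_K=s+u$ with $s$ even and $u$ odd. Put
\begin{align*}
p:=\|\cdot\|_K,\qquad\nu:=\Delta p+2p,\qquad\beta:=16-\Delta\rho,\qquad\mu:=R^{-1}s .
\end{align*}
The function $\nu$ is the Euclidean Laplacian of the convex function $p$, so $\nu\ge0$. Also $1\le\int\nu\le2$. Since $p^2+|\nabla p|^2\le1$ on $S^2$, we have
\begin{align*}
-\Delta\rho=\rho^2\nu-2\rho^3\big(p^2+|\nabla p|^2\big)\ge\nu-16 .
\end{align*}
Thus $\beta\ge\nu\ge0$ and $\int\beta=16$. By (\ref{inversion}),
\begin{align}\label{mu}
\mu=\int\rho-16+\cL\beta\ \ge\ \cL\nu-16 .
\end{align}
Define
\begin{align*}
G:=\int\mu(\xi)\big(m_K(\xi)-A_K(\xi,0)\big)\,d\xi,\qquad\eps:=\Big(\int su^2\Big)^{1/2}.
\end{align*}
Suppose that $\mu\ge0$ and that (\ref{Max}) holds, i.e.\ $m_K\le R\rho_L^2$. As in \cite{Lu}, we integrate against $\mu$ and get
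\begin{align*}
\int s\rho_L^2=\int\mu\,R\rho_L^2\ge\int s(s^2+u^2)+G .
\end{align*}
Since $s\rho_L^2\le\frac13s^3+\frac23\rho_L^3$ and $\int\rho^3=\int s^3+3\eps^2$, it follows that
\begin{align}\label{reduction}
\int\rho_L^3-\int\rho_K^3\ge\frac32\,(G-\eps^2).
\end{align}

Assume now that the theorem is false. Then there are pairs $K_j,L_j$ satisfying (\ref{Max}), with
\begin{align}\label{contrary}
\alpha(K_j)<1/j,\qquad\vol_3(L_j)<\big(1+\alpha(K_j)^2/j\big)\vol_3(K_j).
\end{align}
Approximating from inside, we may take $K_j$ smooth. Translate $K_j$ and apply a common linear map to the pair, so that the John ellipsoid of $K_j$ is $\frac{11}{10}B$. A subsequence converges to a body $K_0$ with the same John ellipsoid and with $\alpha(K_0)=0$. Hence $K_0=-K_0$ and $\frac{11}{10}B\subset K_0\subset\frac{11}{10}\sqrt3\,B$. After translations tending to zero, and for large $j$, the body $K_j$ belongs to $\cK$ and has its centroid at the origin. The subscript $j$ will mark the objects associated with $K_j$.

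Let $F:=\rho_{K_0}$, a Lipschitz function. The $\beta_j$ converge weakly to the non-negative measure $\beta_0:=16-\Delta F$. Define
\begin{align*}
\mu_0:=\int F-16+\cL\beta_0,\qquad\sigma:=1-\Delta R\log F .
\end{align*}
Here $\mu_0$ is an everywhere defined, lower semicontinuous representative of $R^{-1}F$, which may take the value $+\infty$. The distribution $\sigma$ lies in $H^{-1/2}$, because $\log F\in H^1$.

We use the following smoothing. For $\eta>0$, let $g$ be a centred Gaussian vector with covariance $\xi\otimes\xi+\eta^2I$, and set $S_\eta f(\xi):=\E f(g/|g|)$. This is an average with a smooth positive zonal kernel. It is a contraction on every $H^\gamma$, and it tends to the identity on even functions as $\eta\to0$. Put $h_\eta(t):=\frac12\log(t^2+\eta^2)$. For $x\in S^2$ the variance of $\ip{x}{g}$ is $\ip{x}{\xi}^2+\eta^2$, so
\begin{align}\label{smoothing}
S_\eta\cL\beta(\xi)=\int\big(c_\eta-h_\eta(\ip{x}{\xi})\big)\,d\beta(x),
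\end{align}
with constants $c_\eta$ that tend to zero.

\begin{lem}\label{weights}
The following statements hold.
\begin{enumerate}[(i)]
\item $\sigma$ is an even probability measure, and $F=\lambda e^{\cL\sigma}$ a.e.\ for some $\lambda>0$.
\item $S_\eta\mu_0\le\mu_0+16c_\eta$ and $\mu_0\ge\frac14$ everywhere.
\item If $\phi$ is continuous and $\phi<\mu_0$ everywhere, then $\phi\le\mu_j$ for all large $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Approximate $K_0$ by origin-symmetric bodies $M\in\cK$. By Lemma \ref{derivatives} and Brunn's Theorem, $1-\Delta R\log\rho_M$ is a probability density. Passing to the limit and using (\ref{inversion}) proves (i).

The first inequality in (ii) follows from (\ref{smoothing}), since $h_\eta(t)\ge\log|t|$. In our normalization, the three-dimensional formula of \cite{GKS} reads
\begin{align*}
R^{-1}\rho_M(\xi)=\frac12\int_0^\infty\frac{A_M(\xi,0)-A_M(\xi,t)}{t^2}\,dt .
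\end{align*}
The integrand is non-negative, and is at least $t^{-2}$ for $t>2$. Hence $R^{-1}\rho_M\ge\frac14$. In the limit, $S_\eta\mu_0\ge\frac14$ everywhere. Letting $\eta\to0$ in the first inequality proves the second.

The kernel of $\cL$ is an increasing limit of continuous kernels. Therefore $\liminf\mu_j(\xi_j)\ge\mu_0(\xi)$ whenever $\xi_j\to\xi$, and (iii) follows by compactness.
\end{proof}

In particular, $\mu_j\ge\frac15$ and $G_j\ge0$ for large $j$. Comparing $K_j$ with $-K_j$ shows that $\alpha(K_j)\le C\eps_j$. From (\ref{reduction}) and (\ref{contrary}) we obtain
\begin{align}\label{small gain}
0<\eps_j\to0,\qquad G_j\le(1+C/j)\,\eps_j^2 .
\end{align}

\subsection{Second Part: an inequality at the symmetric body}

Lemma \ref{weights}(i) is the statement that three-dimensional normed spaces embed in $L_0$, due to Kalton, Koldobsky, Yaskin, and Yaskina \cite{KKYY}. They also showed that an embedding in $L_0$ yields embeddings in $L_p$ for negative $p$. The idea behind the next lemma is to use this implication for an auxiliary star body in $\R^4$.

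To find the equality cases, we use an explicit form of the implication. Let $\xi_1,\xi_2,\ldots$ have law $\sigma$, let $U_1,U_2,\ldots$ have law $\mathrm{Beta}(1,\frac12)$, and let all these variables be independent. Put $\pi_i:=U_i\prod_{k<i}(1-U_k)$. Almost surely $\pi_i>0$ and $\sum\pi_i=1$, and $\sum\pi_i\delta_{\xi_i}$ is a Dirichlet process with parameter $\sigma/2$; see \cite{Se}. The identity of Cifarelli and Regazzini \cite{CR} states that
\begin{align}\label{CR}
\exp\Big(-\frac12\int\log f\,d\sigma\Big)=\E\Big(\sum_i\pi_if(\xi_i)\Big)^{-1/2}
\end{align}
for every positive Borel function $f$ with $\log f$ bounded.

\begin{lem}\label{key}
Let $\tau$ be an odd Borel function with $\int\mu_0\tau^2\,d\sigma<\infty$, and let $w$ be the odd distribution with $Dw=\tau\sigma$. Then $w\in L^2$, and
\begin{align*}
\int Fw^2\le\int\mu_0\tau^2\,d\sigma .
\end{align*}
If equality holds, then $w=\partial_v\log\|\cdot\|_{K_0}$ for some $v\in\R^3$.
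\end{lem}

\begin{proof}
Suppose first that $\tau$ is bounded. For $x\in\R^3\setminus\{0\}$ and $z\in\R$, define
\begin{align*}
\Phi(x,z):=\lambda\exp\Big(-\frac12\int\log\big((\ip{x}{\xi}-z\tau(\xi))^2+\eta^2|x|^2\big)\,d\sigma(\xi)\Big).
\end{align*}
On the sphere, $F_\eta:=\Phi(\cdot,0)$ equals $\exp(S_\eta\log F-c_\eta)$. It converges to $F$ uniformly and in $H^1$. We compute
\begin{align*}
I:=\int_{S^2}\partial_z^2\Phi(x,0)\,dx
\end{align*}
in two ways.

By (\ref{CR}), $\Phi=\lambda\,\E\,Q^{-1/2}$ for the random quadratic form
\begin{align*}
Q(x,z):=\sum_i\pi_i\big(\ip{x}{\xi_i}-z\tau(\xi_i)\big)^2+\eta^2|x|^2=Q_0(x-zy)+ez^2 .
\end{align*}
Here $Q_0:=Q(\cdot,0)$, and $e$ is the minimum of $Q(\cdot,1)$, attained at $y$. On $S^2$ we have $\eta^2\le Q_0\le1+\eta^2$. For fixed $\eta$, both $y$ and $e$ are bounded, so we may differentiate under the expectation. Moreover,
\begin{align*}
e\ge d(\tau):=\min_{x\in\R^3}\sum_{i=1}^4\pi_i\big(\ip{x}{\xi_i}-\tau(\xi_i)\big)^2 .
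\end{align*}
At $z=0$, $\partial_z^2Q^{-1/2}=\partial_y^2Q_0^{-1/2}-eQ_0^{-3/2}$. The Divergence Theorem on a spherical shell gives
\begin{align}\label{divergence}
\int_{S^2}\partial_yH=0
\end{align}
whenever $H$ is locally Lipschitz and homogeneous of degree $-2$. Taking $H=\partial_yQ_0^{-1/2}$, we find that
\begin{align}\label{I1}
I\le-\lambda(1+\eta^2)^{-3/2}\,\E\,d(\tau).
\end{align}

On the other hand, put $w_\eta(x):=\int h_\eta'(\ip{x}{\xi})\tau(\xi)\,d\sigma(\xi)$. Direct differentiation gives
\begin{align*}
I=\int F_\eta w_\eta^2-\int\tau(\xi)^2\int F_\eta(x)\,h_\eta''(\ip{x}{\xi})\,dx\,d\sigma(\xi).
\end{align*}
One checks that $(1+\eta^2)h_\eta''=1+(1-t^2)h_\eta''-2th_\eta'$. At $t=\ip{x}{\xi}$, the right side is $1+\Delta_xh_\eta(\ip{x}{\xi})$. Integrating by parts and using (\ref{inversion}) and (\ref{smoothing}), we obtain
\begin{align}\label{I2}
I=\int F_\eta w_\eta^2-\frac1{1+\eta^2}\int\tau^2\,S_\eta R^{-1}F_\eta\,d\sigma .
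\end{align}

We let $\eta\to0$. The measure $\tau^2\sigma$ belongs to $H^{-1/2}$, because $\tau$ is bounded and $f\mapsto|f|$ is bounded on $H^{1/2}$. Also $S_\eta R^{-1}(F_\eta-F)\to0$ in $H^{1/2}$. By Lemma \ref{weights}(ii), the last integral in (\ref{I2}) is therefore at most $\int\mu_0\tau^2\,d\sigma+o(1)$. Hence $w_\eta$ is bounded in $L^2$. By the second formula in (\ref{Legendre}), its harmonic components converge to those of $w$, so $w_\eta\to w$ weakly. Now (\ref{I1}) and (\ref{I2}) yield
\begin{align}\label{remainder}
\int Fw^2+\lambda\,\E\,d(\tau)\le\int\mu_0\tau^2\,d\sigma .
\end{align}
For unbounded $\tau$, apply (\ref{remainder}) to $\tau1_{\{|\tau|\le N\}}$. Weak lower semicontinuity and Fatou's Lemma give (\ref{remainder}) for $\tau$ as $N\to\infty$.

If equality holds in the lemma, then $d(\tau)=0$ almost surely. Let $X\subset\R^4$ be the smallest subspace containing $(\xi,\tau(\xi))$ for $\sigma$-almost every $\xi$. With positive probability, the four vectors $(\xi_i,\tau(\xi_i))$, $i\le4$, span $X$. Thus $X$ lies in the graph of a linear function, and $\tau=\ip{v}{\cdot}$ holds $\sigma$-a.e.\ for some $v$. For this $\tau$,
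\begin{align*}
w_\eta(x)=-\partial_v\log F_\eta(x)-\ip{x}{v}\int\frac{\eta^2\,d\sigma(\xi)}{\ip{x}{\xi}^2+\eta^2}.
\end{align*}
The last term tends to zero in $L^1$, so $w=-\partial_v\log F$.
\end{proof}

\subsection{Third Part: compactness}

The second derivatives of the $A_{K_j}$ need not be uniformly bounded, for instance when $K_0$ is a polytope. We work instead with the curvature carried by a band around a great circle. For $K\in\cK$, put
\begin{align*}
b(\xi,t):=\int_{\{x:\,|\ip{x}{\xi}|\le t\}}\nu(x)\,dx .
\end{align*}

\begin{lem}\label{band}
For every $K\in\cK$, $\xi\in S^2$, and $t>0$,
\begin{align}\label{pointwise}
t\,|Du(\xi)|\le m_K(\xi)-A_K(\xi,0)+Ct\,b(\xi,t).
\end{align}
Furthermore, $\int b(\xi,t)^3\,d\xi\le Ct^2$.
\end{lem}

\begin{proof}
If $t>1$, then $b\ge1$ and $|Du|\le4$, so (\ref{pointwise}) is clear. Let $t\le1$ and $z=\pm t/2$. For $\theta\in S^2\cap\xi^\perp$, define $r\in[\frac12,2]$ by $p(r\theta+z\xi)=1$, and put $e(\theta):=p(\theta+t\xi)+p(\theta-t\xi)-2p(\theta)$. Convexity gives
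\begin{align*}
1=r\,p\big(\theta+(z/r)\xi\big)\le r\,p(\theta)+z\,\partial_\xi p(\theta)+2e(\theta).
\end{align*}
Hence $r^2\ge2\rho r-\rho^2\ge\rho^2+2z\,\partial_\xi\rho-16e$ at $\theta$. Averaging over $\theta$, we get
\begin{align*}
A_K(\xi,z)\ge A_K(\xi,0)+2z\,Du(\xi)-16\int_{S^2\cap\xi^\perp}e(\theta)\,d\theta .
\end{align*}
Now $e(\theta)\le t\int_{-t}^t\partial_\xi^2p(\theta+y\xi)\,dy$. The integrand is at most the Euclidean Laplacian of $p$, and hence at most $\nu\big((\theta+y\xi)/\sqrt{1+y^2}\big)$. The average of $e$ is therefore at most $Ct\,b(\xi,t)$. Choosing the sign of $z$ proves (\ref{pointwise}).

Since $|\nabla p|\le1$, the Divergence Theorem shows that a cap of radius $r$ has $\nu$-mass at most $Cr$. Write $\operatorname{d}(x,y):=\min|x\pm y|$. The set of $\xi$ with $|\ip{x}{\xi}|\le t$ and $|\ip{y}{\xi}|\le t$ has measure at most $Ct^2/\operatorname{d}(x,y)$. Expand $b^3$ as a triple integral in $x,y,y'$. By symmetry we may restrict to $\operatorname{d}(x,y')\le\operatorname{d}(x,y)$, and then
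\begin{align*}
\int b(\xi,t)^3\,d\xi\le Ct^2\iint\frac{\nu\{y':\operatorname{d}(x,y')\le\operatorname{d}(x,y)\}}{\operatorname{d}(x,y)}\,\nu(x)\nu(y)\,dx\,dy\le Ct^2 .
\end{align*}
This proves the second assertion.
\end{proof}

The next lemma is a trace inequality. Its proof ends with Maz'ya's truncation method \cite{Ma}.

\begin{lem}\label{trace}
Let $K\in\cK$, let $E\subset S^2$ be a non-empty Borel set, and put $b_E(t):=\sup_{\xi\in E}b(\xi,t)$. For every smooth $\psi$ and every integer $N\ge0$,
\begin{align*}
\int_E|\psi(\xi)|\,b\big(\xi,|\psi(\xi)|\big)\,d\xi\le C\,\Gamma_N\|\psi\|_{H^{1/2}}^2+C\,2^N\|\psi\|_2^2,
\end{align*}
where $\Gamma_N:=\big(b_E(C2^{-N/2})+2^{-N}\big)^{1/7}$.
\end{lem}

\begin{proof}
Partition $S^2$ into the radial projections of the dyadic squares of generation $k\ge0$ on the faces of a cube. Let $M_k$ be the operator that averages over these cells. Fix $t>0$ and put $g:=1_E\,b(\cdot,t)/t$. We claim that
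\begin{align}\label{averages}
\|M_kg\|_{7/2}\le C\,\Gamma_k\,2^{3k/7}.
\end{align}
Write $r=2^{-k}$. Lemma \ref{band} gives
\begin{align}\label{interpolation}
\big\|\min\{b(\cdot,t'),b_E(t')\}\big\|_{7/2}\le C\,b_E(t')^{1/7}(t')^{4/7}\qquad(t'>0).
\end{align}
Suppose $t\le r$. A band $\{|\ip{x}{\cdot}|\le t\}$ meets a cell in a set of measure at most $Crt$. If it meets the cell at all, then $|\ip{x}{\xi}|\le Cr$ for every $\xi$ in that cell. Hence the average of $g$ over the cell is at most $Cb(\xi,Cr)/r$ for every such $\xi$, and it vanishes if the cell misses $E$. So (\ref{averages}) follows from (\ref{interpolation}) with $t'=Cr$. If $t>r$, then $\|M_kg\|_{7/2}\le\|g\|_{7/2}\le Cb_E(t)^{1/7}t^{-3/7}$. Considering $t\le\sqrt r$ and $t>\sqrt r$ separately gives (\ref{averages}) again.

Let $[f]^2:=\iint|f(x)-f(y)|^2|x-y|^{-3}\,dx\,dy$, and recall that $[f]\le C\|f\|_{H^{1/2}}$. For a Lipschitz function $f$, put $f_0:=M_0f$, $f_k:=M_kf-M_{k-1}f$, and $x_k:=2^{k/2}\|f_k\|_2$. Then
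\begin{align*}
\sum_{k\ge1}x_k^2\le C\sum_{k\ge1}2^{3k}\iint_{|x-y|\le C2^{-k}}|f(x)-f(y)|^2\,dx\,dy\le C[f]^2 .
\end{align*}
Since $f_i$ is constant on the cells of generation $i$, we have $\|f_i\|_{14/3}\le C2^{4i/7}\|f_i\|_2$. The sequence $\Gamma_k$ is bounded and decreasing. By H\"older's inequality and (\ref{averages}),
\begin{align}\label{linear trace}
\int f^2g&\le2\sum_{i\le k}\int|f_i||f_k|\,M_kg\le C\sum_{i\le k}\Gamma_k2^{-(k-i)/14}x_ix_k\nonumber\\
&\le C\sum_k\Gamma_kx_k^2\le C\,\Gamma_N[f]^2+C\,2^N\|f\|_2^2 .
\end{align}
The constants do not depend on $t$.

For $i\in\mathbb Z$, let $\psi^{(i)}:=\min\{(|\psi|-2^{i-1})_+,2^{i-1}\}$. These are non-negative, non-decreasing functions of $|\psi|$ whose sum is $|\psi|$. Hence $\sum[\psi^{(i)}]^2\le[\psi]^2$ and $\sum\|\psi^{(i)}\|_2^2\le\|\psi\|_2^2$. On the set where $2^i\le|\psi|<2^{i+1}$, we have
\begin{align*}
|\psi|\,b(\xi,|\psi|)\le16\,\big(\psi^{(i)}\big)^2\,b(\xi,2^{i+1})/2^{i+1}.
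\end{align*}
Apply (\ref{linear trace}) with $f=\psi^{(i)}$ and $t=2^{i+1}$, and sum over $i$.
\end{proof}

Compactness now comes from the fact that $\mu$ is large wherever the curvature concentrates.

\begin{lem}\label{compact}
The sequence $w_j:=u_j/\eps_j$ is relatively compact in $L^2$.
\end{lem}

\begin{proof}
Fix a large $j$ and omit the subscript. For $M>1$, let $E:=\{\mu\le M\}$. By (\ref{mu}),
\begin{align*}
b(\xi,t)\le\frac{M+16}{\log(1/t)}\qquad(\xi\in E,\ 0<t<1).
\end{align*}
Let $\psi$ be smooth. Use (\ref{pointwise}) with $t=5|\psi|$ on $E$, and with $t=|\psi|/M$ off $E$. Since $\mu\ge\frac15$, we obtain
\begin{align*}
\int|\psi\,Du|\le G+C\int_E|\psi|\,b(\xi,5|\psi|)+C\int|\psi|\,b(\xi,|\psi|/M).
\end{align*}
By Lemma \ref{trace} for the whole sphere with $N=0$, the last term is at most $CM^{-1}\|\psi\|_{H^{1/2}}^2$. Given $\gamma>0$, choose $M$ large, and then apply Lemma \ref{trace} to the middle term with $N$ large. This gives
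\begin{align*}
\int\psi\,Du\le G+\gamma^2\|\psi\|_{H^{1/2}}^2+C_\gamma\|\psi\|_2^2,
\end{align*}
with $C_\gamma$ independent of $j$.

Let $u^{>k}$ be the part of $u$ of degree greater than $k$, and take $\psi=\gamma^{-1}D^{-1}u^{>k}$. By (\ref{multiplier}),
\begin{align*}
\gamma^{-1}\|u^{>k}\|_2^2\le G+C\Big(1+\frac{C_\gamma}{\gamma^2k}\Big)\|u^{>k}\|_2^2 .
\end{align*}
For small $\gamma$ and $k\ge C_\gamma/\gamma^2$, it follows that $\|u^{>k}\|_2^2\le2\gamma G$. By (\ref{small gain}), the tails of the harmonic expansions of the $w_j$ are uniformly small. Since $\|w_j\|_2\le1$, the lemma follows.
\end{proof}

\subsection{Fourth Part: conclusion}

Pass to a subsequence with $w_j\to w$ in $L^2$. Then $w$ is odd and $\int Fw^2=1$. The centroid condition reads $\int(s_j^3u_j+s_ju_j^3)\,x\,dx=0$. Since $u_j\to0$ uniformly, it gives
\begin{align}\label{centroid}
\int F(x)^3w(x)\,x\,dx=0 .
\end{align}

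Fix smooth functions $\phi,\psi$ with $0\le\phi<\mu_0$. For $1\le|x|\le2$ and small $|z|$, zero is a regular value of $\xi\mapsto\ip{x}{\xi}-z\psi(\xi)$. Let $\Psi(x,z)$ be the density at zero of the image of $\phi\,d\xi$ under this map. Then $\Psi$ is smooth, and for $K\in\cK$,
\begin{align*}
\int\phi(\xi)\,(A_K-A_B)\big(\xi,z\psi(\xi)\big)\,d\xi=\frac1\pi\int_{K\setminus B}\Psi(x,z)\,dx .
\end{align*}
The third derivative in $z$ of the left side is thus bounded uniformly in $K$. Taylor's formula and Lemmas \ref{derivatives} and \ref{weights}(iii) give, for large $j$,
\begin{align*}
G_j&\ge\int\phi\,\big(A_{K_j}(\xi,\eps_j\psi)-A_{K_j}(\xi,0)\big)\\
&=2\eps_j^2\int w_j\,D(\phi\psi)-\eps_j^2\int\phi\psi^2\,(1-\Delta R\log\rho_j)+O(\eps_j^3).
\end{align*}
Divide by $\eps_j^2$ and use (\ref{small gain}). In the limit,
\begin{align}\label{limit}
2\int w\,D(\phi\psi)-\int\phi\psi^2\,d\sigma\le1 .
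\end{align}

With $\phi=\frac15$, this shows that the distribution $Dw$ is a bounded functional on $L^2(\sigma)$. So $Dw=\tau\sigma$ for an odd $\tau\in L^2(\sigma)$. In (\ref{limit}), let $\psi\to\tau$ in $L^2(\sigma)$, and then let $\phi$ increase to the lower semicontinuous function $\mu_0$. We get
\begin{align*}
\int\mu_0\tau^2\,d\sigma\le1=\int Fw^2 .
\end{align*}
Equality therefore holds in Lemma \ref{key}, and $w=-\partial_v\log F$ for some $v$. By (\ref{centroid}), and by (\ref{divergence}) applied to $F^3\ip{x}{v}$,
\begin{align*}
0=-\frac13\int\partial_v(F^3)\,\ip{x}{v}\,dx=\frac{|v|^2}{3}\int F^3 .
\end{align*}
Hence $v=0$ and $w=0$, contradicting $\int Fw^2=1$. This proves Theorem \ref{Main3}.

\begin{rem*}
Lemmas \ref{band} and \ref{trace} do not require $K$ to be nearly symmetric. Taking $t=|\psi|$ in (\ref{pointwise}), with $\psi$ a small multiple of $D^{-1}u$, gives
\begin{align*}
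\|\rho_K-\rho_{-K}\|_2^2\le C\int\big(m_K(\xi)-A_K(\xi,0)\big)\,d\xi .
\end{align*}
By approximation this holds for all convex bodies $B\subset K\subset2B$ in $\R^3$. It is a stability estimate for the theorem of \cite{MMO}; compare \cite{SY}.
\end{rem*}

\section{Bodies of Revolution}

For bodies of revolution, the asymmetry can be removed by a single Steiner symmetrization. Equimeasurable profiles were used for maximal sections in $\R^4$ in \cite{NRZ}.

\begin{thm}\label{Revolution}
Let $n=3$ or $n=4$. If a convex body of revolution $K\subset\R^n$ and an origin-symmetric convex body $L\subset\R^n$ satisfy (\ref{Max}), then $\vol_n(K)\le\vol_n(L)$.
\end{thm}

\begin{proof}
Write $K=\{(y,z)\in\R^{n-1}\times I:|y|^2\le f(z)\}$, where $I$ is an interval and $\sqrt f$ is concave. Let $f^*$ be the symmetric decreasing rearrangement of $f$, defined on the centred translate $I^*$ of $I$. The corresponding body $K^*$ is the Steiner symmetral of $K$ along its axis. It is convex and origin-symmetric, and has the volume of $K$. By the affirmative answer to the Busemann--Petty problem, it is enough to show that $A_{K^*}(\xi,0)\le m_K(\xi)$ for all $\xi$.

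This is clear when $\xi$ is parallel to the axis. Otherwise we may assume that $\xi^\perp=\{y_1=kz\}$ with $k\ge0$. Let $h$ be the largest point of $I^*$ with $f^*(h)\ge k^2h^2$. Since $f$ is unimodal, there is an interval $[z_0-h,z_0+h]\subset I$ on which $f$ is equimeasurable with the restriction of $f^*$ to $[-h,h]$.

For $n\le4$, the function $(a,b)\mapsto(a-b)^{(n-2)/2}$ has a non-negative mixed derivative in the region $a>k^2h^2>b$, and is continuous on its closure. By Lorentz's rearrangement inequality \cite{Lo}, its integral over a pair of functions with given distributions is least when they are oppositely ordered. Thus
\begin{align*}
\int_{-h}^h\big(f^*(z)-k^2z^2\big)^{(n-2)/2}\,dz\le\int_{-h}^h\big(f(z_0+z)-k^2z^2\big)^{(n-2)/2}\,dz .
\end{align*}
Multiply by $\kappa_{n-2}\sqrt{1+k^2}$. The left side becomes $\vol_{n-1}(K^*\cap\xi^\perp)$, and the right side is at most the volume of the section of $K$ by the hyperplane $\{y_1=k(z-z_0)\}$.
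\end{proof}

\begin{thebibliography}{00}

\bibitem{BP}
{\sc H.~Busemann and C.~M.~Petty}, {\em Problems on convex bodies}, Math. Scand. {\bf 4} (1956), 88--94.

\bibitem{CR}
{\sc D.~M.~Cifarelli and E.~Regazzini}, {\em Distribution functions of means of a Dirichlet process}, Ann. Statist. {\bf 18} (1990), 429--442.

\bibitem{Ga1}
{\sc R.~J.~Gardner}, {\em A positive answer to the Busemann--Petty problem in three dimensions}, Ann. of Math. {\bf 140} (1994), 435--447.

\bibitem{Ga2}
{\sc R.~J.~Gardner}, {\em Geometric Tomography}, second edition, Cambridge University Press, New York, 2006.

\bibitem{GG}
{\sc R.~J.~Gardner and A.~Giannopoulos}, {\em $p$-cross-section bodies}, Indiana Univ. Math. J. {\bf 48} (1999), 593--613.

\bibitem{GKS}
{\sc R.~J.~Gardner, A.~Koldobsky, and T.~Schlumprecht}, {\em An analytic solution to the Busemann--Petty problem on sections of convex bodies}, Ann. of Math. {\bf 149} (1999), 691--703.

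\bibitem{GRYZ}
{\sc R.~J.~Gardner, D.~Ryabogin, V.~Yaskin, and A.~Zvavitch}, {\em A problem of Klee on inner section functions of convex bodies}, J. Differential Geom. {\bf 91} (2012), 261--279.

\bibitem{Gr}
{\sc H.~Groemer}, {\em Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, Cambridge, 1996.

\bibitem{He}
{\sc S.~Helgason}, {\em The Radon Transform}, second edition, Birkh\"auser, Boston, 1999.

\bibitem{KKYY}
{\sc N.~J.~Kalton, A.~Koldobsky, V.~Yaskin, and M.~Yaskina}, {\em The geometry of $L_0$}, Canad. J. Math. {\bf 59} (2007), 1029--1049.

\bibitem{LLX}
{\sc C.~Lin, Y.-D.~Liu, and G.~Xiong}, {\em An affirmative solution to the generalized Busemann--Petty problem with subspace dimensions $2$ and $3$}, arXiv:2608.05621.

\bibitem{Lo}
{\sc G.~G.~Lorentz}, {\em An inequality for rearrangements}, Amer. Math. Monthly {\bf 60} (1953), 176--179.

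\bibitem{Lu}
{\sc E.~Lutwak}, {\em Intersection bodies and dual mixed volumes}, Adv. Math. {\bf 71} (1988), 232--261.

\bibitem{MMO}
{\sc E.~Makai, H.~Martini, and T.~\'Odor}, {\em Maximal sections and centrally symmetric bodies}, Mathematika {\bf 47} (2000), 19--30.

\bibitem{Ma}
{\sc V.~G.~Maz'ya}, {\em Sobolev Spaces}, Springer, Berlin, 1985.

\bibitem{NRZ}
{\sc F.~Nazarov, D.~Ryabogin, and A.~Zvavitch}, {\em An asymmetric convex body with maximal sections of constant volume}, J. Amer. Math. Soc. {\bf 27} (2014), 43--68.

\bibitem{Se}
{\sc J.~Sethuraman}, {\em A constructive definition of Dirichlet priors}, Statist. Sinica {\bf 4} (1994), 639--650.

\bibitem{St}
{\sc M.~Stephen}, {\em Maximal perimeters of polytope sections and origin-symmetry}, arXiv:1803.01506.

\bibitem{SY}
{\sc M.~Stephen and V.~Yaskin}, {\em Stability results for sections of convex bodies}, Trans. Amer. Math. Soc. {\bf 369} (2017), 6239--6261.

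\bibitem{Ta}
{\sc M.~E.~Taylor}, {\em Pseudodifferential Operators}, Princeton University Press, Princeton, 1981.

\bibitem{Zh}
{\sc G.~Zhang}, {\em A positive solution to the Busemann--Petty problem in $\R^4$}, Ann. of Math. {\bf 149} (1999), 535--543.

\bibitem{Zv}
{\sc A.~Zvavitch}, {\em Simultaneous Busemann--Petty and Shephard volume comparisons}, arXiv:2608.29505.

\end{thebibliography}
\end{document}
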